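\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}

\title{Simple Labeling for Reachability in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dul\k{e}ba, Gawrychowski and Janczewski showed that the nodes of any $n$-node directed graph can be given labels of $n/3+o(n)$ bits, so that two labels suffice to decide in constant time whether one node can reach the other. Bonamy, Esperet, Groenland and Scott later obtained the asymptotically optimal length $n/4+o(n)$. We give a short, self-contained proof of the optimal bound with constant decoding time. We observe that $o(n)$ bits per node answer all queries except those forming a graph with $o(n^3)$ triangles. A rule based on degrees then divides the remaining answers among the nodes.
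\end{abstract}

\section{Introduction}

In a labeling scheme, a graph is replaced by one binary string per node, and a query about two nodes must be answered from their two strings alone. The strings are called labels, and the length of the longest one is the size of the scheme. For adjacency in undirected graphs on $n$ nodes, size $n/2+\Oh(\log n)$ follows from the work of Moon~\cite{Moon}, and Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ} reduced the additive term to a constant.

\paragraph{Reachability in directed graphs.}
A reachability query asks whether some directed path leads from $u$ to $v$. Graphs with two layers already give $2^{\lfloor n^2/4\rfloor}$ different reachability relations, so every scheme has size at least $n/4-\Oh(1)$. Munro and Nicholson~\cite{MN} showed that $n^2/4+o(n^2)$ bits are enough for a single data structure with constant query time. Dul\k{e}ba, Gawrychowski and Janczewski found a way to spread this structure over the nodes.

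\begin{theorem}[\cite{DGJ}]\label{th_dgj}
Directed graphs on $n$ nodes admit reachability labels of $n/3+o(n)$ bits that can be decoded in constant time.
\end{theorem}

\noindent Their encoder reduces the graph to $\Oh(\log n)$ layers and then works in rounds. Each round extracts bicliques from the two lowest layers and stores the incident edges with an unbalanced labeling scheme for bipartite graphs.

\paragraph{Posets.}
Bonamy, Esperet, Groenland and Scott determined the right leading term by studying comparability graphs of posets.

\begin{theorem}[\cite{BEGS}]\label{th_begs}
Directed graphs on $n$ nodes admit reachability labels of $n/4+\Oh(n(\log\log n)^2/\log^{1/4}n)$ bits that can be decoded in constant time.
\end{theorem}

\noindent They reach the constant $1/4$ in two ways. The first works for all dense hereditary classes: it applies Szemer\'edi's regularity lemma and orients a reduced graph, which for posets is triangle-free. Balogh, Garcia and Sales~\cite{BGS} recently took a similar route to small universal posets. The second, which gives Theorem~\ref{th_begs}, is elementary and is the closest to our work. It selects a small set of nodes that certifies all pairs with many nodes between them. The remaining comparabilities are decomposed further, and are stored using the succinct dictionaries of Pagh~\cite{Pagh} and the bipartite scheme of~\cite{DGJ}.

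\paragraph{Our result.}
We prove the following statement, which implies both theorems above.

\begin{restatable}{theorem}{mainresult}\label{th_main}
Directed graphs on $n$ nodes admit reachability labels of $n/4+\Oh(n/\log^{1/4}n)$ bits that can be decoded in constant time.
\end{restatable}

\noindent The gain in the lower order term is minor, and our contribution is the proof. It uses no layers, bicliques, regularity, membership dictionaries or bipartite schemes. Its only structural step is a triangle count that takes one paragraph (Lemma~\ref{lem_triangles}), and the only result quoted without proof is Hoeffding's inequality.

\paragraph{Overview of our approach.}
We greedily choose a few hubs, and split the nodes into small groups whose members relate to the hubs in the same way. Each node records which hubs and which groups it can reach or be reached from. The hubs certify some positive answers, and the groups certify some negative ones. The key observation is that the pairs left undecided form a graph with few triangles. In such a graph, the edges can be handed to their endpoints so that nobody receives much more than $n/4$ of them. Each node then spends essentially one bit per received edge.

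Certifying paths by a small set of hubs is taken from~\cite{BEGS}, and goes back to the 2-hop labels of Cohen, Halperin, Kaplan and Zwick~\cite{CHKZ}. Storing each edge at one endpoint is due to Kannan, Naor and Rudich~\cite{KNR}, and deriving $n/4$ from the absence of triangles parallels the regularity proof in~\cite{BEGS}. What we add is the grouping step, which replaces the regularity lemma, and an explicit rule for dividing the edges.

\section{Preliminaries}

We use the model of~\cite{DGJ}. The nodes must receive distinct labels, and the decoder is a single algorithm for all $n$. It runs on a Word RAM with $\Theta(\log n)$-bit words and the usual arithmetic and bitwise operations, and has random access to both labels. Our labels have a constant number of parts. A header of $\Oh(\log n)$ bits holds $n$, the parameters of the construction and the position of each part. We write $\log$ for the binary logarithm, and $u\leadsto v$ when $u$ reaches $v$. In particular, $u\leadsto u$.

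It suffices to label directed acyclic graphs (DAGs) with $n\geq 16$. Indeed, given any directed graph, contract its strongly connected components and add isolated nodes until there are $\max\{n,16\}$ nodes. Each original node takes the label of its component, followed by a $\lceil\log n\rceil$-bit identifier that keeps the labels distinct. From now on $n\geq 16$ and $V=\{0,\ldots,n-1\}$.

A \emph{partial table} is an array $T\in\{0,1,*\}^n$. Its entries different from $*$ are \emph{defined}. We will only ever read defined entries, so there is no need to remember where they are.

\begin{restatable}{lemma}{lemtable}\label{lem_table}
A partial table $T$ with $m$ defined entries can be stored in $m+\Oh(n\log\log n/\log n)$ bits so that, given the index $v$ of a defined entry, $T[v]$ can be computed in constant time.
\end{restatable}

\noindent This is an easy case of the standard \emph{retrieval} problem~\cite{DP}, which Naor and Pekel~\cite{NP} have also applied to adjacency sketches. The appendix gives a direct proof by a union bound.

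\section{Warm-up and graphs with few triangles}

Suppose that each edge of an undirected graph must be given to one of its endpoints, called its \emph{owner}. Moon's scheme shares all pairs evenly, so a node may own about $n/2$ edges. We instead shift the load towards the endpoint of smaller degree. Writing $d(\cdot)$ for degrees, give the edge $\{u,v\}$ to $u$ with probability
\begin{equation}\label{eq_share}
\frac{n+d(v)-d(u)}{2n}.
\end{equation}
The probabilities for the two endpoints add up to $1$. If there are no triangles, then every edge satisfies $d(u)+d(v)\leq n$, as in the classical proof of Mantel's theorem~\cite{Mantel}. So in expectation $u$ owns at most $d(u)(n-d(u))/n\leq n/4$ edges.

The next lemma allows some triangles, and makes sure that the decoder can tell who the owner is.

\begin{lemma}\label{lem_owner}
Let $q\geq 1$, and let $H$ be an undirected graph on $V$ with at most $n^3/q^2$ triangles. We can choose an owner for every edge and an $\Oh(\log n)$-bit tag for every node so that each node owns at most $n/4+4n/q+\sqrt{n\ln n}$ edges, and the owner of an edge can be computed in constant time from the tags of its endpoints.
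\end{lemma}

\begin{proof}
Let $t(u)$ be the number of triangles containing $u$. Call $u$ \emph{heavy} if $t(u)>n^2/q$, and \emph{light} otherwise. There are at most $3n/q$ heavy nodes. Set $a(u)=d(u)$ for light nodes and $a(u)=2n$ for heavy nodes. Choose numbers $r(u)\in\{0,\ldots,2n-1\}$ independently and uniformly at random. The tag of $u$ is $(u,a(u),r(u))$. An edge $\{u,v\}$ with $u<v$ is owned by $u$ if
\[
(r(u)+r(v))\bmod 2n\;<\;n+a(v)-a(u),
\]
and by $v$ otherwise.

An edge between a light and a heavy node always goes to the light one, so a heavy node owns at most $3n/q$ edges. Now fix a light node $u$ and condition on $r(u)$. For a light neighbour $v$, whether smaller or larger than $u$, the probability that $u$ owns $\{u,v\}$ is given by~\eqref{eq_share}. If $c(u,v)$ denotes the number of common neighbours, then $d(v)\leq n-d(u)+c(u,v)$. Counting the heavy neighbours separately, the expected number of edges owned by $u$ is at most
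\[
\frac{3n}{q}+\sum_{v\in N_H(u)}\frac{2(n-d(u))+c(u,v)}{2n}
=\frac{3n}{q}+\frac{d(u)(n-d(u))+t(u)}{n}
\leq\frac n4+\frac{4n}{q}.
\]
With $r(u)$ fixed, the owners of the edges at $u$ are independent. By Hoeffding's inequality~\cite{Hoeffding}, a sum of at most $n$ independent indicators exceeds its mean by more than $\lambda>0$ with probability at most $e^{-2\lambda^2/n}$. For $\lambda=\sqrt{n\ln n}$ this is $1/n^2$, so some choice of $r$ works for all nodes.
\end{proof}

\section{DAG labeling}

Let $G$ be a DAG on $V$, numbered topologically so that $u\leadsto v$ implies $u\leq v$. Set
\[
q=\left\lfloor\left(\tfrac14\log n\right)^{1/4}\right\rfloor\geq 1 .
\]

\subsection{Hubs and groups}

A pair $(x,y)\in V^2$ \emph{passes through} $v$ if $x\leadsto v\leadsto y$. We will designate some nodes as \emph{hubs}, and call a pair \emph{covered} if it passes through a hub. Start with no hubs. While there is a node through which more than $n^2/q^4$ uncovered pairs pass, make it a hub. There are only $n^2$ pairs, so we stop with fewer than $q^4$ hubs, and then
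\begin{equation}\label{eq_hubs}
\text{at most $n^2/q^4$ uncovered pairs pass through any given node.}
\end{equation}

Let $\Out(u)$ be the set of hubs that $u$ reaches, and $\In(u)$ the set of hubs that reach $u$. The \emph{type} of $u$ is $(\Out(u),\In(u))$. A pair $(x,y)$ is covered exactly when $\Out(x)\cap\In(y)\neq\emptyset$, which depends only on the types of $x$ and $y$.

Split the nodes of each type arbitrarily into \emph{groups} of size $q$, with at most one smaller group per type. There are at most $4^{q^4}\leq\sqrt n$ types, and hence at most $n/q+\sqrt n$ groups. Let $g(u)$ be the group containing $u$.

Define an undirected graph $H$ on $V$ by joining $u<v$ whenever all of the following hold:
\begin{itemize}
\item $(u,v)$ is uncovered,
\item $u$ reaches some node of $g(v)$,
\item some node of $g(u)$ reaches $v$.
\end{itemize}

\begin{lemma}\label{lem_triangles}
$H$ has at most $n^3/q^2$ triangles.
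\end{lemma}

\begin{proof}
Fix $v$ and consider a triangle $u<v<w$. The edge $\{u,v\}$ gives $x\in g(u)$ with $x\leadsto v$, and the edge $\{v,w\}$ gives $y\in g(w)$ with $v\leadsto y$. The edge $\{u,w\}$ tells us that $(u,w)$ is uncovered. Then $(x,y)$ is uncovered too, because $x$ has the type of $u$ and $y$ has the type of $w$. Since $(x,y)$ passes through $v$, by~\eqref{eq_hubs} there are at most $n^2/q^4$ possibilities for it. Each leaves at most $q^2$ possibilities for $(u,w)\in g(x)\times g(y)$. Summing over $v$ gives the bound.
\end{proof}

\subsection{Encoding}

By Lemma~\ref{lem_triangles}, we can apply Lemma~\ref{lem_owner} to $H$. For each node $u$, let $T_u$ be the partial table in which $T_u[v]$ is defined exactly when $\{u,v\}$ is an edge of $H$ owned by $u$. This entry is $1$ if $\min\{u,v\}\leadsto\max\{u,v\}$, and $0$ otherwise. The label $\ell(u)$ contains:
\begin{enumerate}
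\item the number $u$, its tag, the index of $g(u)$, and the sets $\Out(u)$ and $\In(u)$ as bit masks;
\item two bits for every group, saying whether $u$ reaches some node of the group and whether some node of the group reaches $u$;
\item the table $T_u$, stored using Lemma~\ref{lem_table}.
\end{enumerate}

\subsection{Decoding}

\begin{lemma}\label{lem_decode}
Whether $u\leadsto v$ can be decided in constant time from $\ell(u)$ and $\ell(v)$.
\end{lemma}

\begin{proof}
The decoder uses the first rule that applies.
\begin{enumerate}
\item If $u\geq v$, it returns whether $u=v$.
\item If $\Out(u)\cap\In(v)\neq\emptyset$, it returns true.
\item If $u$ reaches no node of $g(v)$, or no node of $g(u)$ reaches $v$, it returns false.
\item Otherwise $\{u,v\}$ is an edge of $H$. The decoder finds its owner from the tags, and returns $T_u[v]$ if the owner is $u$ and $T_v[u]$ if it is $v$.
\end{enumerate}
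The first rule is correct by the topological numbering, the second by transitivity, and the third because every node lies in its own group. The fourth reads a defined entry, which holds the answer by construction. The masks have $\Oh(\log n)$ bits, so each rule takes constant time.
\end{proof}

\section{Conclusions}

It remains to add up the lengths.

\mainresult*

\begin{proof}
Passing to a DAG costs $\Oh(\log n)$ bits, and so do the header and the first part of the label. The second part takes at most $2(n/q+\sqrt n)$ bits. By Lemmas~\ref{lem_table} and~\ref{lem_owner}, the third takes at most
\[
n/4+4n/q+\sqrt{n\ln n}+\Oh(n\log\log n/\log n)
\]
bits. As $q=\Theta(\log^{1/4}n)$, the total is $n/4+\Oh(n/\log^{1/4}n)$. Lemma~\ref{lem_decode} provides the decoder.
\end{proof}

Although the theorem does not require it, the labels can be computed efficiently. The only random choices are the numbers $r(u)$ and the list in the appendix. Each choice succeeds with probability at least $1/2$ and can be verified in polynomial time, so the encoder runs in expected polynomial time.

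Both choices can also be made deterministically in polynomial time by conditional expectations. For the list, apply the method to the number of patterns without an early enough match. For $r$, apply it to $\sum_u(X_u-\mathbb{E}X_u)^4$, where $X_u$ counts the edges owned by $u$. This sum has expectation $\Oh(n^3)$ and expands into polynomially many terms, each depending on at most five values of $r$. The deviation $\sqrt{n\ln n}$ then becomes $\Oh(n^{3/4})$, which does not affect the theorem.

The lower order term is a natural next target. With a slower decoder, size $n/4+\Oh(n^{3/4}\log^2 n)$ is possible~\cite{BEGS}. Our argument does not recover that bound, because keeping the number of types below $n$ limits it to $\Oh(\log n)$ hubs.

\appendix

\section{Partial tables in constant time}

The proof combines two classical devices. Completing partial strings from a short fixed list goes back to Nechiporuk's work on partially defined Boolean matrices, and the two-level directory is due to Jacobson~\cite{Jacobson}.

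\lemtable*

\begin{proof}
Let $b=\lceil\frac12\log n\rceil$, and call the elements of $\{0,1,*\}^b$ \emph{patterns}. A string in $\{0,1\}^b$ \emph{matches} a pattern if it agrees with all of its defined entries. Draw a list $L$ of $2b\cdot2^b$ independent uniformly random strings from $\{0,1\}^b$. For a pattern with $k$ defined entries, the probability that none of the first $2b\cdot2^k$ strings matches it is
\[
(1-2^{-k})^{2b\cdot2^k}\leq e^{-2b}.
\]
Since $3^be^{-2b}<1/2$, we can fix $L$ so that this happens for no pattern. We store $L$ explicitly, in $\Oh(\sqrt n\log^2n)$ bits.

Cut $T$ into $\lceil n/b\rceil$ patterns, padding the last one with $*$. Replace each pattern by the index of its first match in $L$, counted from zero and written with $k+\lceil\log(2b)\rceil$ bits when the pattern has $k$ defined entries. The concatenated indices take $m+\Oh((n/b)\log b)$ bits.

Let $p_0,\ldots,p_{\lceil n/b\rceil}$ be the boundaries of the indices in this concatenation. Store $p_i$ in $\Oh(\log n)$ bits for every $i$ divisible by $b$. For every $i$, also store the difference $p_i-p_{b\lfloor i/b\rfloor}=\Oh(b^2)$ in $\Oh(\log b)$ bits. These two arrays have entries of fixed width, take $\Oh(n\log\log n/\log n)$ bits in total, and give any $p_i$ in constant time.

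To compute a defined entry $T[v]$, let $i=\lfloor v/b\rfloor$, read the $\Oh(\log n)$-bit index $j$ between positions $p_i$ and $p_{i+1}$, and return bit $v\bmod b$ of $L[j]$.
\end{proof}

\end{document}
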